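\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{Genera of smooth hyperelliptic curves on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

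\begin{abstract}
We determine the genera of the smooth hyperelliptic curves that lie on an abelian variety of dimension $n\geq 3$ over some field of characteristic different from $2$. They are the integers $2\leq g\leq 2^{2n-1}-1$ other than $2^{2n-1}-2$. The curves are obtained by projecting supersingular Jacobians. We also show that the maximal genus has order $4^n$ in each fixed odd characteristic, and that over the complex numbers it grows faster than any polynomial in $n$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be an abelian variety of dimension $n$ over an algebraically closed field of characteristic different from $2$, and let $C\subset A$ be a smooth hyperelliptic curve of genus $g\geq 2$. After a translation, the $2g+2$ Weierstrass points of $C$ are distinct $2$-torsion points of $A$ with sum zero. This forces (see Lemma \ref{necessary})
\begin{equation}\label{star}
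g\leq 2^{2n-1}-1 \qquad\text{and}\qquad g\neq 2^{2n-1}-2. \tag{$*$}
\end{equation}
So only finitely many genera can occur in each dimension, and the problem is to decide which of them do.

For complex abelian surfaces the answer is known. Bor\'owka and Ortega \cite[Theorem 2.8]{BO} start from the above count of $2$-torsion points and prove that $g\leq 5$, so the value $g=7$ allowed by \eqref{star} is not attained. The genera $2,3,4,5$ all occur (\cite{BS}, \cite{BO}), and the curves are enumerated in \cite{BOPY}. Much less is known for $n\geq 3$. A very general complex abelian variety of dimension at least $3$ contains no hyperelliptic curve \cite{Pi}, and Alvarado \cite{A} has recently bounded the genus in terms of the degree with respect to a polarisation. The examples of largest genus that we know from the literature are the hyperelliptic \'etale Klein coverings of genus $n$ curves described in \cite{BO}. They lie on abelian varieties isogenous to the Jacobian of the base and have genus $4n-3$, which is the maximum for $n=2$. This leaves a gap between a linear lower bound and an exponential upper bound.

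Our main result is that, from dimension $3$ on, there is no restriction valid over all fields other than \eqref{star}. We write $E$ for a supersingular elliptic curve over $\Fb$.

\begin{thm}\label{main}
Let $n\geq 3$ and $g\geq 2$. A smooth hyperelliptic curve of genus $g$ on an abelian variety of dimension $n$ exists over some algebraically closed field of characteristic different from $2$ if and only if \eqref{star} holds.

More precisely, if \eqref{star} holds then the curve $y^2=x^{2g+1}+1$ over $\Fb$ embeds in $E^n$ for every prime $p\equiv -1 \pmod{2g+1}$ when $n\geq 4$, and for all but finitely many such primes when $n=3$.
\end{thm}

In the extremal case $g=2^{2n-1}-1$, the curve passes through all the $2$-torsion points of $E^n$. For instance, there are abelian threefolds containing a smooth hyperelliptic curve of genus $31$. For $n\geq 4$ we prove a stronger statement.

\begin{thm}\label{main2}
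Let $p$ be an odd prime and $n\geq 4$. Let $C$ be a hyperelliptic curve of genus $g\geq 2$ over $\Fb$ which is either superspecial or given by $y^2=x^q-x$, with $q$ a power of $p$. Then $C$ embeds in $E^n$ if and only if \eqref{star} holds.
\end{thm}

It follows that in every fixed odd characteristic the bound $2^{2n-1}-1$ is sharp up to a constant factor, and asymptotically sharp along a sequence of dimensions (Corollary \ref{fixedp}).

The proofs go as follows. We embed $C$ in its Jacobian and look for a homomorphism $JC\to E^n$ that is unramified on $C$ and whose kernel meets the surface $C-C$ only at the origin. When $JC$ is supersingular, a homomorphism can be prescribed freely on any group $JC[m]$ with $p\nmid m$, which lets us separate the Weierstrass points. The usual general projection argument is not available, since the homomorphisms form a lattice and every point of $C-C$ over $\Fb$ is torsion. We replace it by a sieve in the spirit of Ekedahl \cite{E2} and Poonen \cite{Po}. The points of large order are controlled by the quaternionic structure of the lattice (Lemma \ref{lattice}), and those of small order by the geometry of $C$.

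This method is confined to positive characteristic, and we do not determine the maximal genus over $\CC$. By a different construction, using fibered products of \'etale coverings, we show that it is far from linear there too.

\begin{thm}\label{main3}
As $n\to\infty$, there are complex abelian varieties of dimension $n$ containing a smooth hyperelliptic curve of genus at least $\exp\big((1-o(1))\sqrt{2n\log n}\big)$.
\end{thm}

The paper is organised as follows. Section 1 collects the facts we need on hyperelliptic and supersingular curves, and Section 2 contains the sieve. Sections 3 and 4 treat the cases $n\geq 4$ and $n=3$, respectively. Section 5 deals with the complex case.

\section{Preliminaries}

Curves are smooth, projective and connected, and an affine equation stands for the smooth projective model. The ground field is algebraically closed of characteristic different from $2$.

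\subsection{Hyperelliptic curves}
Let $C$ be a hyperelliptic curve of genus $g\geq 2$. We denote by $\iota$ its hyperelliptic involution, by $H$ the class of the $g^1_2$, by $W$ the set of Weierstrass points and by $(J,\theta)$ the polarised Jacobian. Fix $w_0\in W$. The map
$$
T\mapsto \sum_{w\in T}[w-w_0]
$$
identifies the group of subsets of $W$ of even cardinality, taken up to complement, with $J[2]$ (see \cite[Section 5.2]{D}).

\begin{lem}\label{necessary}
If $C$ embeds in an abelian variety $A$ of dimension $n$, then \eqref{star} holds.
\end{lem}
\begin{proof}
We may assume that $w_0$ is mapped to $0$, so that the embedding is induced by a homomorphism $J\to A$. Then $W$ becomes a subset of $A[2]$ with sum zero. Hence $2g+2\leq 4^n$. The sum of all the elements of $A[2]$ is zero, so $A[2]\setminus W$ also has sum zero and cannot consist of exactly two points.
\end{proof}

\begin{defn}
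Let $V$ be an $\FF_2$-vector space of dimension $2n$. A \emph{labelling} is an injective map $v:W\to V$ with $\sum_{w\in W}v(w)=0$. It defines a linear map
$$
\lambda_v:J[2]\to V,\qquad T\mapsto \sum_{w\in T}v(w).
$$
\end{defn}

By construction, $\lambda_v$ does not vanish on the difference of two distinct Weierstrass points. We also need it to vanish rarely on the other $2$-torsion points. Set
\begin{equation}\label{kappa}
\kappa=\frac{1}{\max(g+2,\ 4^n-4g)}.
\end{equation}

\begin{lem}\label{labelling}
Assume that $n\geq 3$ and that \eqref{star} holds. Then labellings exist, and for each non-zero $\eta\in J[2]$ the proportion of labellings with $\lambda_v(\eta)=0$ is at most $\kappa$.
\end{lem}
\begin{proof}
We need a subset of $V$ with $2g+2$ elements and sum zero. Every coset of a plane has sum zero, which settles the case $4\mid 2g+2$. Otherwise $6\leq 2g+2\leq 4^n-6$. Let $U\subset V$ be a subspace with basis $e_1,\ldots,e_4$. The set $\{0,e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4\}$ and its complement in $U$ have sum zero and cardinalities $6$ and $10$. Adding to one of them some cosets, disjoint from $U$, of a fixed plane in $U$, we obtain all the required cardinalities.

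Represent $\eta$ by a non-empty subset $T$ with $|T|\leq g+1$, and take $a\in T$. Once the labels of $T\setminus\{a\}$ are fixed, at most one value of $v(a)$ gives $\lambda_v(\eta)=0$. The labels of $\{a\}\cup(W\setminus T)$ can be permuted freely, and there are at least $g+2$ of them. This gives the bound $1/(g+2)$.

For the other bound, take $b\notin T$ and fix the set $R$ of the $2g$ labels outside $\{a,b\}$, together with their positions. Then $s=v(a)+v(b)\neq 0$ is determined, and $v(a)$ can be any element outside $R\cup(R+s)$. There are at least $4^n-4g$ such elements.
\end{proof}

\subsection{The difference surface}
Let
$$
S=C-C=\{[P+Q-H]\ :\ P,Q\in C\}\subset J.
$$
This surface is symmetric. The map $C^{(2)}\to S$ contracts $|H|$ to the origin and is an isomorphism elsewhere. By Poincar\'e's formula, $\theta^2\cdot S=g(g-1)$.

\begin{lem}\label{small}
If a non-zero point $z\in S$ has order $m\leq g$, then $m=2$ and $z$ is the difference of two Weierstrass points.
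\end{lem}
\begin{proof}
Write $z=[P+Q-H]$, so that $m(P+Q)\in|mH|$. Since $m\leq g$ we have $h^0(mH)=m+1$, and every divisor in $|mH|$ is a pullback from $\PP^1$. Hence $P+Q$ is $\iota$-invariant. As $z\neq0$ we have $Q\neq\iota P$, so both points are Weierstrass points.
\end{proof}

\begin{lem}\label{count}
Let $g\geq 4$ and let $m\geq 2$ be invertible in the ground field. Then $S\cap J[m]$ has at most $\frac12 g(g-1)m^4$ non-zero points.
\end{lem}
\begin{proof}
For an effective divisor $F$ of degree $g-3$, consider the theta divisor
$$
\Theta_F=\{z\in J\ :\ h^0(z+H+F)>0\}=S+(W_{g-3}-F).
$$
By the Riemann--Kempf theorem \cite{K}, its multiplicity at $0$ is $h^0(H+F)\geq 2$.

We claim that $[m](S)\not\subset S$. A translation preserving $S$ preserves $\Theta_F$, so it is trivial. Since $[m]$ is \'etale, it therefore maps $S$ birationally onto its image. If this image were $S$, the projection formula would give $m^4\,\theta^2\cdot S=\theta^2\cdot S$, which is absurd.

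Take $z\in [m](S)\setminus S$. Then $h^0(z+H)=0$ and $h^1(z+H)=g-3$, so $h^0(z+H+F)=0$ for a general $F$. Hence $D_1=([m]^*\Theta_F)|_S$ is an effective Cartier divisor on $S$. The translates of $\Theta_F$ through $0$ form an irreducible family whose only common point is $0$. For a general member $\Theta'$, the divisor $D_2=([m]^*\Theta')|_S$ thus has no component in common with $D_1$. Each non-zero point of $S\cap J[m]$ contributes at least $2$ to $D_1\cdot D_2=g(g-1)m^4$.
\end{proof}

\subsection{Supersingular curves}\label{supersingular}
Let $p$ be an odd prime and $E$ a supersingular elliptic curve over $\Fb$. The ring $\cO=\End(E)$ is a maximal order in a definite quaternion algebra, and it acts on the tangent space of $E$ through its quotient $\FF_{p^2}$. An abelian variety is \emph{supersingular}, respectively \emph{superspecial}, if it is isogenous, respectively isomorphic, to a product of supersingular elliptic curves. The same words are applied to a curve when they apply to its Jacobian. We use the following standard facts.

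\begin{enumerate}
\item[(a)] A superspecial abelian variety of dimension $g\geq2$ is isomorphic to $E^g$, and an abelian variety of dimension $g$ with $a$-number $g$ is superspecial \cite[\S1.6]{LO}.
\item[(b)] A superspecial curve has genus at most $p(p-1)/2$ \cite{E1}.
\item[(c)] Let $q$ be a power of $p$ and $N\geq 3$ a divisor of $q+1$. The curve $y^2=x^N+1$ is covered over $\FF_{q^2}$ by the Hermitian curve $Y^{q+1}=X^{q+1}+1$. So the $q^2$-Frobenius of its Jacobian is multiplication by $-q$, and the curve is supersingular. If $q=p$, then $F=-V$ on the Dieudonn\'e module, and the curve is superspecial by (a).
\end{enumerate}

\begin{lem}\label{unramified}
Every curve $C$ as in Theorem \ref{main2} is supersingular and admits an unramified morphism to $E^3$.
\end{lem}
\begin{proof}
Let $\omega$ be a non-zero differential on $E$ and let $\Lambda\subset H^0(C,\omega_C)$ be the set of its pullbacks under all the morphisms $C\to E$. This is a finite $\FF_{p^2}$-vector space. We have to find three elements of $\Lambda$ without a common zero.

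If $C$ is superspecial, then $\Lambda$ spans $H^0(C,\omega_C)$ by (a). The zeros of a non-zero $\omega_1\in\Lambda$ lie over at most $g-1$ points of $\PP^1$. Vanishing over one of these points defines a proper subspace of $\Lambda$, and $g-1<p^2$ by (b). Hence some $\omega_2\in\Lambda$ has no zero in common with $\omega_1$.

Now let $C=C_q$ be the curve $y^2=x^q-x$. Its branch locus $\PP^1(\FF_q)$ is projectively equivalent to $\{x^{q+1}=-1\}$. By (c), $C_q$ is supersingular and $C_p$ is superspecial. The map
$$
C_q\to C_p,\qquad (x,y)\mapsto (x+x^p+\cdots+x^{q/p},\,y)
$$
is \'etale away from the point $\infty$. We apply the previous case to $C_p$ (for $p=3$ we simply have $C_p\simeq E$) and pull back. This gives $\omega_1,\omega_2\in\Lambda$ with no common zero other than $\infty$. One of them does not vanish at $(0,0)$, and we let $\omega_3$ be its pullback under an automorphism of $C_q$ lifting $x\mapsto 1/x$. Then $\omega_3$ does not vanish at $\infty$.
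\end{proof}

\section{Projections of supersingular abelian varieties}

In this section $J$ is any supersingular abelian variety of dimension $g$ over $\Fb$. Every point of $J(\Fb)$ has finite order prime to $p$. The group
$$
M=\Hom(J,E)
$$
is a left $\cO$-module, free of rank $4g$ over $\ZZ$. We fix a Euclidean norm on $M\otimes\RR$.

For $m$ prime to $p$, restriction gives an isomorphism
\begin{equation}\label{tate}
M/mM\simeq\Hom(J[m],E[m]).
\end{equation}
Indeed, the map is injective and both groups have $m^{4g}$ elements. In particular, if $z\in J$ has order $m$, then evaluation at $z$ maps $M$ onto $E[m]$.

The following lemma says that a ball of radius about $\sqrt m$, rather than $m$, is already large enough to see that a point of order $m$ is rarely killed.

\begin{lem}\label{lattice}
There is a constant $c$ such that, for every point $z\in J$ of order $m$ and every $B>0$,
$$
\#\{\varphi\in M\ :\ \|\varphi\|\leq B,\ \varphi(z)=0\}\leq c\,\frac{(B+\sqrt m)^{4g}}{m^2}.
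$$
\end{lem}
\begin{proof}
The lattice $M_z=\{\varphi:\varphi(z)=0\}$ has index $m^2$ in $M$. Fix an isogeny $(\rho_1,\ldots,\rho_g):J\to E^g$ and a $\ZZ$-basis $\beta_1,\ldots,\beta_4$ of $\cO$. The annihilator of $\rho_i(z)$ has index at most $m^2$ in $\cO$, which has rank $4$. By Minkowski's theorem it contains an element $\alpha_i\neq0$ of length $O(\sqrt m)$. The $4g$ homomorphisms $\beta_j\alpha_i\rho_i$ lie in $M_z$, are linearly independent and have norm $O(\sqrt m)$, with constants independent of $z$.

Hence the Voronoi cells of $M_z$ have radius $O(\sqrt m)$. Their volume is $m^2$ times the covolume of $M$, and those centred in the ball of radius $B$ are contained in the ball of radius $B+O(\sqrt m)$. Comparing volumes gives the result.
\end{proof}

Fix a very ample line bundle $L$ on $J$.

\begin{lem}\label{bezout}
An irreducible subvariety $Y\subset J$ of dimension $d$ contains at most $m^{2d}(L^d\cdot Y)$ points of $J[m]$.
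\end{lem}
\begin{proof}
The pullbacks under $[m]$ of $d$ general members of $|L|$ through $0$ meet $Y$ in a finite set containing $Y\cap J[m]$. Each of them is numerically equivalent to $m^2L$.
\end{proof}

We identify $M^n$ with $\Hom(J,E^n)$. Let $e\geq1$ and let $\Psi=(\psi_1,\ldots,\psi_n)+eM^n$ be a congruence class. For a point $z$ of order $m$, let $\pi_\Psi(z)$ be the proportion of the elements of $\Psi$, counted modulo $em$, that vanish at $z$. Then $\pi_\Psi=\pi_1\cdots\pi_n$, where $\pi_i$ is the corresponding proportion for $\psi_i+eM$. The values at $z$ of the elements of $\psi_i+eM$ are equidistributed on a coset of $eE[m]$, so
\begin{equation}\label{density}
\pi_i(z)\leq \frac{\gcd(e,m)^2}{m^2}.
\end{equation}

\begin{prop}\label{sieve}
Let $X\subset J$ be a closed subset of dimension at most $n-1$ and let $Z\subset X(\Fb)$. If
$$
\sum_{z\in Z}\pi_\Psi(z)<1,
$$
then some $\varphi\in\Psi$ does not vanish at any point of $Z$.
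\end{prop}
\begin{proof}
We use induction on $n$. If $n=1$ then $Z$ is finite, and it is enough to count residue classes modulo $e\prod_{z\in Z}\ord(z)$.

Let $n\geq 2$, let $\sigma<1$ be the value of the sum and put $\pi'=\pi_2\cdots\pi_n$. By \eqref{density} we have $\pi'(z)=O(\ord(z)^{2-2n})$. We call $\varphi\in M$ \emph{good} if it is non-constant on each positive-dimensional component of $X$. In that case $\dim(X\cap\ker\varphi)\leq n-2$. By the induction hypothesis, it suffices to find a good $\varphi\in\psi_1+eM$ such that
$$
F(\varphi):=\sum_{z\in Z,\ \varphi(z)=0}\pi'(z)<1.
$$
Let $B$ be a large integer and choose $\varphi$ uniformly at random among the elements of $\psi_1+eM$ of norm at most $B$. The number of these elements is asymptotic to a positive multiple of $B^{4g}$. The homomorphisms that are constant on a given positive-dimensional subvariety form a subgroup of rank less than $4g$, because an isogeny $J\to E^g$ is finite. So $\varphi$ is good with probability tending to $1$ as $B\to\infty$.

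For a positive integer $K$, write $F=F_1+F_2$, where $F_1$ collects the points of order at most $KB^2$ and $F_2$ the remaining ones.

We first bound $F_2(\varphi)$ for a good $\varphi$. If $X'$ is a component of $X$ of dimension $d\geq 1$, then the sum of the $L$-degrees of the components of $X'\cap\ker\varphi$ is at most $\varphi^*[0]\cdot L^{d-1}\cdot X'$. This number is a quadratic form in $\varphi$, so it is $O(B^2)$. By Lemma \ref{bezout}, the set $X\cap\ker\varphi$ has $O(B^2m^{2n-4})$ points of order $m$. Therefore
$$
F_2(\varphi)\leq c_1\sum_{m>KB^2}B^2m^{2n-4}m^{2-2n}\leq \frac{c_1}{K},
$$
with $c_1$ independent of $B$, $K$ and $\varphi$. We fix $K$ such that $c_1/K<(1-\sigma)/2$.

We now turn to $F_1$. Let $P_B(z)$ be the probability that $\varphi(z)=0$. For each $z$ it tends to $\pi_1(z)$ as $B\to\infty$. By Lemma \ref{lattice}, there is a constant $c_2$, depending on $K$ but not on $B$ or $z$, such that
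$$
P_B(z)\leq c_2\ord(z)^{-2}\qquad\text{whenever }\ord(z)\leq KB^2.
$$
For these points $P_B(z)\pi'(z)=O(\ord(z)^{-2n})$. By Lemma \ref{bezout}, $X$ has $O(m^{2n-2})$ points of order $m$, so the series $\sum_{z\in Z}\ord(z)^{-2n}$ converges. By dominated convergence, the expected value of $F_1$ tends to $\sum_{z\in Z}\pi_1(z)\pi'(z)=\sigma$.

By Markov's inequality, the probability that $F_1\geq(1+\sigma)/2$ is at most $2\sigma/(1+\sigma)+o(1)$, which stays away from $1$. So for large $B$ there is a good $\varphi$ with $F_1(\varphi)<(1+\sigma)/2$, and then $F(\varphi)<1$.
\end{proof}

\section{Abelian varieties of dimension at least 4}

We apply the sieve to the difference surface. The resulting criterion will also be used for threefolds.

\begin{prop}\label{criterion}
Let $n\geq3$ and $g\geq4$ satisfy \eqref{star}. Let $C$ be a supersingular hyperelliptic curve of genus $g$ over $\Fb$ that admits an unramified morphism to $E^n$. Let $\Omega$ be the set of integers $m>g$ that are the order of a point of $S$. With $\kappa$ as in \eqref{kappa}, put $\varepsilon_m=1$ for odd $m$ and $\varepsilon_m=4^n\kappa$ for even $m$. If
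$$
\Sigma:=\frac{g(g-1)}{4}\sum_{m\in\Omega}\varepsilon_m\, m^{4-2n}<1,
$$
then $C$ embeds in $E^n$.
\end{prop}
\begin{proof}
We view $C$ inside $J$ by means of $w_0$. Up to a translation, the given morphism is the restriction of some $\psi\in M^n$. Let $v:W\to E^n[2]$ be a labelling. By \eqref{tate} and the Chinese remainder theorem, the homomorphisms $\varphi\in M^n$ with
$$
\varphi\equiv\psi \pmod{pM^n}\qquad\text{and}\qquad \varphi|_{J[2]}=\lambda_v
$$
form a congruence class $\Psi_v$ modulo $e=2p$. Every $\varphi\in\Psi_v$ has the same differential as $\psi$, so it is unramified on $C$. By Lemma \ref{small}, it does not vanish at any non-zero point of $S$ of order at most $g$.

Let $Z$ consist of one point from each pair $\{z,-z\}$ of points of $S$ of order greater than $g$. By Lemma \ref{count}, $Z$ has at most $\frac14g(g-1)m^4$ points of order $m$. Let $z$ be one of them. If $m$ is odd, then $\pi_{\Psi_v}(z)\leq m^{-2n}$ by \eqref{density}. If $m$ is even, then $\pi_{\Psi_v}(z)\leq4^nm^{-2n}$, and $\pi_{\Psi_v}(z)=0$ unless $\lambda_v$ vanishes at the non-zero $2$-torsion point $\frac m2z$. By Lemma \ref{labelling}, in both cases the average of $\pi_{\Psi_v}(z)$ over all labellings is at most $\varepsilon_mm^{-2n}$.

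It follows that $\sum_{z\in Z}\pi_{\Psi_v}(z)\leq\Sigma<1$ for some $v$. Since $\dim S=2\leq n-1$, Proposition \ref{sieve} gives a $\varphi\in\Psi_v$ with no zero on $Z$, and hence with no zero on $S\setminus\{0\}$. Thus $\varphi|_C$ is injective and unramified, so it is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Condition \eqref{star} is necessary by Lemma \ref{necessary}. Assume that it holds. If $g\leq3$, then $C$ is superspecial (in the second case $q=p\in\{5,7\}$), and $C\subset J\simeq E^g\subset E^n$.

Let $g\geq4$. By Lemma \ref{unramified} we can apply Proposition \ref{criterion}. Convexity gives $m^{-4}\leq\frac12\int_{m-1}^{m+1}t^{-4}dt$, so the sum of $m^{-4}$ over the integers $m>g$ of a given parity is at most $1/(6g^3)$. Since $n\geq4$ and $m>2$, we have $m^{4-2n}\leq m^{-4}$ and $4^nm^{4-2n}\leq256\,m^{-4}$. Moreover $\kappa\leq1/6$. Therefore
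$$
\Sigma\leq\frac{g(g-1)}{24g^3}\Big(1+\frac{256}{6}\Big)<\frac{44}{24g}<1. \qedhere
$$
\end{proof}

By \S\ref{supersingular}(c), the curve $y^2=x^{2g+1}+1$ is superspecial when $p\equiv-1\pmod{2g+1}$. Such primes exist by Dirichlet's theorem, so Theorem \ref{main} is now proved for $n\geq4$.

\begin{cor}\label{fixedp}
Let $p$ be an odd prime and let $\gamma_p(n)$ be the largest genus of a smooth hyperelliptic curve on an abelian variety of dimension $n$ over $\Fb$. Then, for $n\geq4$,
$$
\frac{4^n-5-p}{2p}<\gamma_p(n)\leq2^{2n-1}-1,
$$
and $\limsup_{n\to\infty}\gamma_p(n)/2^{2n-1}=1$.
\end{cor}
\begin{proof}
The curve $y^2=x^q-x$ has genus $(q-1)/2$, and by Theorem \ref{main2} it embeds in $E^n$ whenever $5\leq q\leq4^n-5$. The lower bound is trivial if $p>4^n-5$, and otherwise follows by taking the largest such $q$. Since $\log p/\log4$ is irrational, for each small $\epsilon>0$ there are infinitely many pairs $(q,n)$ with $1-2\epsilon<q/4^n<1-\epsilon$. This gives the last assertion.
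\end{proof}

\section{Abelian threefolds}

For $n=3$, the sum in Proposition \ref{criterion} is too large if we let it run over all $m>g$. We show that, for a suitable curve in large characteristic, very few small orders occur.

In this section $g\geq4$, $N=2g+1$, $N'=\operatorname{lcm}(6,N)$, and $C$ is the curve $y^2=x^N+1$. The proof of the next lemma adapts Ribet's method of almost rational torsion points (see \cite{BR}) to the difference surface.

\begin{lem}\label{torsion}
Over $\Qb$, the order of every torsion point of $S$ divides $N'$.
\end{lem}
\begin{proof}
Let $z\in S(\Qb)$ be non-zero of order $m$, and let $a\equiv1\pmod N$ be an integer prime to $m$. We claim that some element of $\Gal(\Qb/\QQ)$ fixes all the Weierstrass points and sends $z$ to $az$. Choose an odd prime $q\equiv-a\pmod{mN}$. Then $C$ has good reduction at $q$ and $N\mid q+1$. By \S\ref{supersingular}(c), the square of a Frobenius element at $q$ acts on $J[m]$ as $-q\equiv a$. It also fixes the $N$-th roots of unity, and hence the Weierstrass points. This proves the claim.

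Choose an integer $s$ subject to the following conditions at the primes $\ell\mid m$:
$$
s\equiv1\pmod\ell\quad\text{if }\ell\mid N',\qquad N's\equiv2\pmod\ell\quad\text{if }\ell\nmid N'.
$$
In the second case $\ell\geq5$, so the integers $s$, $1+N's$ and $1-N's$ are prime to $m$. By the claim, there are Galois elements $\sigma,\tau$ fixing $W$ pointwise such that
$$
\sigma z=(1+N's)z,\qquad\tau z=(1-N's)z.
$$
Write $z=[D-H]$ with $D=P+Q$ and $Q\neq\iota P$. The relation $\sigma z+\tau z=2z$ says that $\sigma D+\tau D+2\iota D\in|4H|$. As $g\geq4$, this divisor is $\iota$-invariant. Putting $\delta=D-\iota D$, we get an equality of divisors
$$
\sigma\delta+\tau\delta=2\delta.
$$
Give the group of divisors the Euclidean norm for which the points are orthonormal. The divisors $\sigma\delta$, $\tau\delta$ and $\delta$ have the same norm, so $\sigma\delta=\delta$ by strict convexity. Now $D$ is the sum of the positive part of $\delta$ and a divisor supported on $W$. Hence $\sigma D=D$, that is, $N'sz=0$. Since $s$ is prime to $m$, we conclude that $m\mid N'$.
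\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
Necessity is Lemma \ref{necessary}. Assume \eqref{star} and let $p\equiv-1\pmod{2g+1}$, so that $C$ is superspecial over $\Fb$. If $g\leq3$, then $C\subset E^g\subset E^3$. Let $4\leq g\leq31$. By Lemma \ref{unramified} and Proposition \ref{criterion}, it is enough to show that $\Sigma<1$ for large $p$. We have
$$
\kappa=\frac1{\max(g+2,\,64-4g)}\leq\frac1{15}\qquad\text{and}\qquad\frac{g(g-1)}4<\frac{N^2}{16}.
$$
The orders $m>10^4$ contribute to $\Sigma$ at most
$$
\frac{31\cdot30}{4}\cdot\frac{64}{15}\cdot10^{-4}<\frac1{10}.
$$

For a fixed $m$, the set $S\cap J[m]$ spreads out to a closed subset of the finite \'etale scheme $J[m]$ over $\ZZ[1/(2mN)]$. So for all but finitely many $p$, its points over $\Fb$ are reductions of its points over $\Qb$. By Lemma \ref{torsion}, for large $p$ every $m\in\Omega$ with $m\leq10^4$ divides $N'$. It also satisfies $m\geq g+1>N/2$. It remains to show that the contribution $\Sigma_0$ of these orders is less than $9/10$.

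Suppose that $3\mid N$. Then $N'=2N$ and $m\in\{N,\,2N,\,2N/3\}$. Hence
$$
\Sigma_0<\frac1{16}\Big(1+64\kappa\Big(\frac14+\frac94\Big)\Big)\leq\frac{35}{48}.
$$

Suppose that $3\nmid N$. Then $m=6N/j$, where $j<12$ divides $6N$. If $m$ is odd, then $j\in\{2,6,10\}$. If $m$ is even, then $j\in\{1,3,5,7,11\}$. Let $u$ be the sum of the squares of those $j$ in the latter set that divide $6N$. Then
$$
\Sigma_0<\frac{140+64\kappa u}{16\cdot36}.
$$
If $11\nmid N$, then $u\leq84$ and $64\kappa u<359$. If $11\mid N$, then $g\in\{5,27\}$, so $u\leq156$, $\kappa\leq1/29$ and $64\kappa u<345$. In both cases $\Sigma_0<499/576<9/10$.
\end{proof}

\section{Complex abelian varieties}

In this section we work over $\CC$. We construct \'etale coverings of a genus $2$ curve whose fibered product is still hyperelliptic. They come from isogenies of elliptic curves through Abhyankar's lemma, a device used by Bogomolov and Tschinkel in \cite{BT}.

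Let $E_0=\CC/\Lambda$ be any elliptic curve and $x:E_0\to E_0/\pm1=\PP^1$ the quotient map. Let $C_0$ be the genus $2$ curve branched over the four branch points of $x$ and two further points $a,b$. A sublattice $\Gamma\subset\Lambda$ of index $d$ gives an isogeny $E_\Gamma=\CC/\Gamma\to E_0$, which descends to a map
$$
f_\Gamma:E_\Gamma/\pm1\simeq\PP^1\longrightarrow\PP^1
$$
of degree $d$. Let $C_\Gamma$ be the normalisation of the pullback of $C_0\to\PP^1$ under $f_\Gamma$.

\begin{lem}\label{etale}
The curve $C_\Gamma$ is connected and hyperelliptic of genus $d+1$, and $C_\Gamma\to C_0$ is \'etale of degree $d$.
\end{lem}
\begin{proof}
Since the isogeny is \'etale, $f_\Gamma$ is branched only over the branch points of $x$, with ramification indices at most $2$. The map $C_0\to\PP^1$ has index $2$ over these points, so $C_\Gamma\to C_0$ is \'etale by Abhyankar's lemma. The double covering $C_\Gamma\to E_\Gamma/\pm1$ is branched over $f_\Gamma^{-1}(a)$, so $C_\Gamma$ is connected. Its genus is given by the Hurwitz formula.
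\end{proof}

\begin{prop}\label{product}
Let $\ell_1,\ldots,\ell_r$ be distinct primes. There is a smooth hyperelliptic curve of genus $(\ell_1\cdots\ell_r)^2+1$ on a complex abelian variety of dimension $2+2\sum_i(\ell_i-1)$.
\end{prop}
\begin{proof}
Identify $\Lambda$ with $\ZZ^2$. Let $\Gamma_1,\ldots,\Gamma_{2r}$ be the lattices $\ell_i\ZZ\oplus\ZZ$ and $\ZZ\oplus\ell_i\ZZ$, and let $\Gamma=\ell_1\cdots\ell_r\Lambda$ be their intersection. By Lemma \ref{etale}, the curve $C_\Gamma$ is hyperelliptic of the required genus, and
$$
C_\Gamma\longrightarrow C_{\Gamma_1}\times_{C_0}\cdots\times_{C_0}C_{\Gamma_{2r}}
$$
is a morphism of \'etale coverings of $C_0$.

Take a point of $C_0$ lying over $x(t)$, for a general $t\in E_0$. The fiber of $C_\Gamma$ over it is identified with the fiber of $E_\Gamma\to E_0$ over $t$, and likewise for each $\Gamma_j$. Since $\Lambda/\Gamma\simeq\prod_j\Lambda/\Gamma_j$, the morphism is bijective on this fiber. Hence it is an isomorphism.

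Using Abel--Jacobi maps with compatible base points, we obtain an embedding $C_\Gamma\subset\prod_jJC_{\Gamma_j}$. Its image lies in the identity component of the subgroup of tuples whose entries have the same norm in $JC_0$. This abelian variety has dimension
$$
2+\sum_j\big(g(C_{\Gamma_j})-2\big)=2+2\sum_i(\ell_i-1). \qedhere
$$
\end{proof}

For example, the primes $2,3,5,7$ give a curve of genus $44101$ in dimension $28$, where a Klein covering has genus $109$.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $y$ be the largest prime such that $2+2\sum_{\ell\leq y}(\ell-1)\leq n$, the sum being over primes. We apply Proposition \ref{product} to the primes $\ell\leq y$ and, if needed, multiply by an abelian variety to reach dimension $n$. By the prime number theorem $n\sim y^2/\log y$, so $n\log n\sim2y^2$. The genus $g$ of the curve satisfies
$$
\log(g-1)=2\sum_{\ell\leq y}\log\ell\sim2y\sim\sqrt{2n\log n}. \qedhere
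$$
\end{proof}

Comparing Theorem \ref{main3} with Corollary \ref{fixedp} raises the following question, which we leave open.

\begin{question}
Is the largest genus of a smooth hyperelliptic curve on a complex abelian variety of dimension $n$ subexponential in $n$?
\end{question}

\end{document}
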